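\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\ut}{\underline t}
\newcommand{\uu}{\underline u}
\newcommand{\uv}{\underline v}
\newcommand{\uz}{\underline z}
\newcommand{\us}{\underline s}

\title{Hurwitz Equivalence of Reflection Factorizations\\ in Infinite Coxeter Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent The subgroup $H$ generated by a reflection factorization and the multiset of $H$-conjugacy classes of its entries are invariant under the Hurwitz action. We determine the Coxeter groups of finite rank in which these invariants classify the Hurwitz orbits of every element: they are exactly the groups whose irreducible components are finite or affine. Every other Coxeter group contains arbitrarily many inequivalent reduced factorizations of length six with the same product and the same invariants. We also show that in any Coxeter group the invariants suffice once each class occurs often enough, with an explicit linear bound. Finally, we give a quasi-Coxeter element whose reduced factorizations form more than one orbit.
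\end{abstract}

\section{Introduction}

Let $(W,S)$ be a Coxeter system of finite rank, with length function $\ell$ and set of reflections $T=\{gsg^{-1}: g\in W,\ s\in S\}$. A \emph{reflection factorization} of $g\in W$ is a tuple $\ut=(t_1,\dots,t_m)\in T^m$ with product $g$. It is \emph{reduced} if $m$ is as small as possible. Standard facts on Coxeter groups can be found in \cite{Humphreys}.

The braid group $\mathcal B_m$ permutes the factorizations of $g$ of length $m$ through the \emph{Hurwitz action}
\[
\sigma_i\cdot(t_1,\dots,t_m)=(t_1,\dots,t_{i-1},\ t_{i+1},\ t_{i+1}t_it_{i+1},\ t_{i+2},\dots,t_m).
\]
Tuples in one orbit are \emph{Hurwitz equivalent}, written $\ut\sim\ut'$. The action preserves the subgroup $H=\langle\ut\rangle$ and the multiset of $H$-conjugacy classes of the entries. We ask when it preserves nothing else.

\begin{definition}
\emph{Lewis's criterion holds in $W$} if any two reflection factorizations of the same element that generate the same subgroup $H$ and have the same multiset of $H$-conjugacy classes are Hurwitz equivalent.
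\end{definition}

Lewis conjectured that the criterion holds when $W$ is finite; see \cite[Section~5]{Lewis} and \cite{DL}. It was established by Kluitmann in type $A$ \cite{KL}, by Berger for dihedral groups \cite{Berger}, and by Wegener in types $B$ and $D$ \cite{WegBD}. Other results restrict the element. Call $g$ a \emph{quasi-Coxeter element} if one of its reduced factorizations generates $W$, and a \emph{parabolic} quasi-Coxeter element if one of them generates a parabolic subgroup. Douvropoulos and Lewis \cite{DL} proved the criterion for such elements of finite groups, extending \cite{BGRW,Kanev,LR}.

Less is known for infinite groups. Coxeter elements are treated in \cite{IS,BDSW,WY2}. In affine groups, the reduced factorizations of a parabolic quasi-Coxeter element form one orbit \cite{Weg20}. For arbitrary elements, the closest result is Wegener's recent proof of the criterion for reduced factorizations in type $\widetilde A_n$ \cite{WegA}, where the orbit problem for general affine groups is stated as open. We decide the question for all Coxeter groups.

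\begin{theorem}\label{thm:main}
For a Coxeter system $(W,S)$ of finite rank the following are equivalent.
\begin{enumerate}
\item[(a)] Lewis's criterion holds in $W$.
\item[(b)] Lewis's criterion holds for the reduced factorizations in $W$.
\item[(c)] Every irreducible component of $W$ is finite or affine.
\end{enumerate}
If (c) fails, then for every $q$ some element of $W$ has $q$ pairwise inequivalent reduced factorizations of length six with the same subgroup $H$ and the same multiset of $H$-conjugacy classes.
\end{theorem}

This classifies the Hurwitz orbits in every affine Coxeter group, for all elements and all lengths. The affine case needs the finite case as an input, so a proof of the latter is included.

A tuple is \emph{full} if it generates $W$. For a conjugacy class $C\subseteq T$, the \emph{class count} $m_C(\ut)$ is the number of entries of $\ut$ in $C$. As in \cite{WegBD}, we say that $W$ has \textbf{property (F)} if full factorizations with equal products and equal class counts are always Hurwitz equivalent. Although (F) can fail, the next theorem shows that it holds stably in every Coxeter group. It is an effective analogue of the Conway--Parker theorem for finite groups \cite[Appendix]{FV}.

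\begin{theorem}\label{thm:stable}
Let $\ut,\ut'$ be full reflection factorizations of $g\in W$ with $m_C(\ut)=m_C(\ut')>\ell(g)+2|S|$ for every class $C\subseteq T$. Then $\ut\sim\ut'$.
\end{theorem}

The transitivity theorems of \cite{BGRW,Weg20} do not extend to all Coxeter groups either.

\begin{theorem}\label{thm:quasi}
There is a Coxeter group $W$ of rank four containing a quasi-Coxeter element with a reduced reflection factorization that does not generate $W$. In particular, the Hurwitz action on its reduced factorizations is not transitive.
\end{theorem}

\textbf{Outline of the paper.} Section~\ref{sec:red} gives a normal form for full factorizations in any Coxeter group and deduces Theorem~\ref{thm:stable}. Section~\ref{sec:aff} studies the lattice of all lifts of a factorization from a Weyl group to its affine Weyl group. A well-chosen lift moves the finite problem into a smaller group, and braids acting on the lattice as transvections then solve the affine problem. Section~\ref{sec:other} contains the counterexamples and the proofs of Theorems~\ref{thm:main} and~\ref{thm:quasi}.

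\medskip
\textbf{Notation.} The length of a tuple is $|\ut|$. A \emph{pair} always means two adjacent equal entries $(r,r)$. For $J\subseteq S$ put $W_J=\langle J\rangle$. The \emph{support} of $g$ is the smallest $J$ with $g\in W_J$. The inversion set $\Inv(g)=\{t\in T:\ell(gt)<\ell(g)\}$ has $\ell(g)$ elements and generates this subgroup $W_J$.

\section{A parabolic reduction}\label{sec:red}

In this section $(W,S)$ is arbitrary. For a reflection subgroup $H$ let $\chi(H)=\{t\in T:\Inv(t)\cap H=\{t\}\}$. We use the following results of Dyer \cite[Section~3]{Dyer}.
\begin{itemize}
\item[(D1)] $(H,\chi(H))$ is a Coxeter system with reflections $T\cap H$, in which $h\in H$ has inversion set $\Inv(h)\cap H$. Each coset $xH$ has exactly one element with no inversion in $H$.
\item[(D2)] If $X\subseteq T$ generates $H$, then $|\chi(H)|\le|X|$, and every reflection of $H$ is conjugate in $H$ to an element of $X$.
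\item[(D3)] A set $X\subseteq T$ equals $\chi(\langle X\rangle)$ if and only if $\{x,y\}=\chi(\langle x,y\rangle)$ for all distinct $x,y\in X$.
\end{itemize}
By (D1), $\ell$ is strictly increasing for the Bruhat order of $H$. So if $H$ has rank two, each reflection in $H\setminus\chi(H)$ is longer than both elements of $\chi(H)$.

\begin{lemma}[{cf.\ \cite[Lemma~2.5]{WY}}]\label{lem:pair}
By Hurwitz moves that change no other entry, a pair can be moved to any position, and it can be conjugated by any word in the other entries. The braids used depend only on the positions and on the word.
\end{lemma}

\begin{proof}
Two moves turn $(t,r,r)$ into $(r,r,t)$, and two inverse moves turn it into $(trt,trt,t)$. Combine these operations and their inverses.
\end{proof}

\begin{lemma}\label{lem:dihedral}
Let $\uv$ be a tuple of reflections, let $h\in T\cap\langle\uv\rangle$, and let $r,r'\in T$ satisfy $\langle h,r\rangle=\langle h,r'\rangle$. Then $(\uv,r,r)\sim(\uv,r',r')$.
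\end{lemma}

\begin{proof}
By (D2) and Lemma~\ref{lem:pair} we may assume that $h$ is an entry of $\uv$, and then that $\uv=(h)$. Let $e$ be the order of $rh$, with $e=0$ if it is infinite, and put $\rho_i=(rh)^ih$ for $i\in\Z/e\Z$. On the triples $(\rho_x,\rho_{x+y},\rho_y)$ the braids $\sigma_1,\sigma_2$ act by $(x,y)\mapsto(x+y,y)$ and $(x,y)\mapsto(x,y-x)$. These maps generate $\mathrm{SL}_2(\Z)$, which is transitive on the unimodular vectors of $(\Z/e\Z)^2$. Our two triples correspond to $(0,1)$ and $(0,y)$ with $y$ a unit.
\end{proof}

The next lemma and its proof are due to Wegener and Yahiatene \cite{WY2,WY}, following \cite{BDSW}.

\begin{lemma}\label{lem:increasing}
Every reflection factorization of $g$ is Hurwitz equivalent to a tuple $\uu=(u_1,\dots,u_k)$ followed by pairs, where $\ell(u_1\cdots u_i)$ increases strictly with $i$. In particular $k\le\ell(g)$, and the $u_i$ lie in every standard parabolic subgroup containing $g$.
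\end{lemma}

\begin{proof}
By induction we may assume that no tuple in the orbit contains a pair. Choose $\ut$ in the orbit minimizing $\sum_i\ell(w_i)$, where $w_i=t_1\cdots t_i$. If the lengths do not increase, then $\ell(w_{i-1})<\ell(w_i)>\ell(w_{i+1})$ for some $i$. Let $D=\langle t_i,t_{i+1}\rangle$. Powers of $\sigma_i$ replace $w_i$ by any element of $w_{i-1}(T\cap D)=w_{i+1}(T\cap D)$ and fix the other $w_j$. As $w_{i-1}\ne w_{i+1}$, one of these two elements has an inversion in $D$ by (D1). Hence $w_i$ can be shortened, a contradiction. The last assertion holds because all $w_i$ lie below $g$ in Bruhat order.
\end{proof}

We now carry out Dyer's algorithm for finding $\chi(H)$ by Hurwitz moves on pairs.

\begin{theorem}\label{thm:normal}
Let $g\in W$ have support $J$. Every full reflection factorization of $g$ is Hurwitz equivalent to a tuple $(\uv,r_1,r_1,\dots,r_p,r_p)$ with
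\[
\langle\uv\rangle=W_J,\qquad |\uv|\le\ell(g),\qquad J\cup\{r_1,\dots,r_p\}=S.
\]
\end{theorem}

\begin{proof}
Call a factorization $\uv$ of $g$ \emph{tight} if $H=\langle\uv\rangle$ is generated by $\Inv(g)\cap H$ and $|\uv|\le|\Inv(g)\cap H|$. The tuple $\uu$ of Lemma~\ref{lem:increasing} is tight, because by (D1) its partial products also increase in the Bruhat order of $\langle\uu\rangle$. In the given orbit choose $(\uv,r_1,r_1,\dots,r_p,r_p)$ with $\uv$ tight and as long as possible, and then with $\sum_i\ell(r_i)$ minimal. Put $H=\langle\uv\rangle$. We verify the condition in (D3) for $X=\chi(H)\cup\{r_1,\dots,r_p\}$. It holds for any two elements of $\chi(H)$.

Let $r_i\ne r_j$, $D=\langle r_i,r_j\rangle$ and $\chi(D)=\{a,b\}$. By Lemma~\ref{lem:pair} the two pairs can be conjugated simultaneously by $r_i$ or by $r_j$, hence by any element of $D$. We can thus turn the first into $(a,a)$, say, and then the second into $(b,b)$ by Lemma~\ref{lem:dihedral}. Minimality forces $\{r_i,r_j\}=\{a,b\}$.

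Now let $h\in\chi(H)$, $r=r_i\ne h$ and $D=\langle h,r\rangle$. Suppose that $h\notin\chi(D)$. Then $\Inv(h)\cap D$ generates $D$. As $\Inv(h)\cap H=\{h\}$, this implies $r\notin H$. Put $H'=\langle H,r\rangle$. The group $P=\langle\Inv(g)\cap H'\rangle$ is a standard parabolic subgroup of $H'$, and it contains $H$ by tightness. Hence $\Inv(h)\cap H'\subseteq P$, so $r\in P$ and $P=H'$. Since $H'\neq H$, the set $\Inv(g)\cap H'$ is strictly larger than $\Inv(g)\cap H$. Both cardinalities have the parity of $\ell(g)$, so they differ by at least two. Therefore $(\uv,r,r)$ is tight, contrary to the choice of $\uv$. Consequently $\chi(D)=\{h,r'\}$ for some $r'$. Lemma~\ref{lem:dihedral} and minimality give $r=r'$.

Since $X$ generates $W$, we obtain $X=\chi(W)=S$. So $H$ is a standard parabolic subgroup. It contains $g$ and is generated by inversions of $g$, whence $H=W_J$.
\end{proof}

\begin{corollary}\label{cor:parabolic}
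Let $W$ be irreducible and finite or affine, and let $g\in W$ be conjugate to an element with support $J\ne S$. If all irreducible components of $W_J$ have property (F), then any two full factorizations of $g$ with the same class counts are Hurwitz equivalent.
\end{corollary}

\begin{proof}
We may assume that $g$ has support $J$. Let $\uz$ consist of one pair $(s,s)$ for each $s\in S\setminus J$. By Theorem~\ref{thm:normal} the two tuples are equivalent to $(\uv,\uz)$ and $(\uv',\uz)$ followed by further pairs, where $\uv$ and $\uv'$ generate $W_J$. The further pairs can be conjugated by arbitrary elements of $W$. Whenever the class of such a pair meets $W_J$, conjugate it into $W_J$ and add it to $\uv$ or $\uv'$. Now $\uv$ and $\uv'$ have the same class counts in $W$. Sort them into commuting blocks $\uv_K,\uv'_K$, one for each irreducible component $W_K$ of $W_J$.

Two simple reflections are conjugate exactly when the diagram joins them by a path with odd labels. The finite and affine diagrams are trees or simply laced, so each class of $W$ contains at most one class of reflections of $W_K$. By inspection, at most one class of $W$ contains more than two simple reflections, and each of the other classes meets at most one $K$. Hence the $W_K$-class counts of $\uv_K$ and $\uv'_K$ differ for at most one class. The difference is even, as one sees in the abelianization of $W_K$. By (F), the longer block is equivalent to the shorter one followed by pairs.

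Both factorizations are therefore equivalent to one and the same full tuple followed by pairs. These pairs have the same class counts, and Lemma~\ref{lem:pair} finishes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:stable}}]
Apply Theorem~\ref{thm:normal} to $\ut$. The tuple $\uv$ and one pair for each $s\in S\setminus J$ already generate $W$. More than $|J|$ pairs of each class remain, and they can be conjugated freely. So $\ut\sim(\uu,\uz)$, where $\uz$ has one pair for each $s\in S$ and $m_C(\uu)>\ell(g)$ for all $C$.

Fix a reduced word $g=s_1\cdots s_l$. If $l>0$, Lemma~\ref{lem:increasing} applied to $\uu$ produces a pair in the class of $s_1$. Using $\uz$, conjugate it to $(s_1,s_1)$, and move it to the front. We obtain $(s_1,\uu',\uz)$, where $\uu'$ is a factorization of $s_1g$ with all class counts greater than $\ell(s_1g)$. Repeating this, and applying Lemma~\ref{lem:increasing} once more at the end, we reach $(s_1,\dots,s_l,\uz)$ followed by pairs. The same holds for $\ut'$, and Lemma~\ref{lem:pair} gives $\ut\sim\ut'$.
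\end{proof}

\section{A proof for the finite and affine types}\label{sec:aff}

\subsection{The lattice of affine lifts}

Let $\Phi$ be an irreducible reduced crystallographic root system spanning a Euclidean space $V$ of dimension $n$, with Weyl group $W_0$. Long roots have $(\alpha,\alpha)=2$, and in the simply laced case all roots are long. Thus $\alpha^\vee=d_\alpha\alpha$, where $d_\alpha=1$ for long roots and $d_\alpha\in\{2,3\}$ for short roots. Write $Q$, $Q^\vee$, $P^\vee$ for the root, coroot and coweight lattices. The long roots span $Q^\vee$. The reflections of the affine Weyl group $W_a=Q^\vee\rtimes W_0$ are
\[
s_{\alpha,j}(x)=x-\bigl((\alpha,x)-j\bigr)\alpha^\vee\qquad(\alpha\in\Phi,\ j\in\Z).
\]
By \emph{type $C$} we mean $C_n$ with $n\ge1$, including $C_1=A_1$ and $C_2=B_2$. The class of $s_{\alpha,j}$ in $W_a$ is determined by the length of $\alpha$, except that in type $C$ the reflections with long roots form two classes, according to the parity of $j$.

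Fix a factorization $\us=(s_{\alpha_1},\dots,s_{\alpha_m})$ of $w\in W_0$. Put $d_i=d_{\alpha_i}$ and $\beta_i=s_{\alpha_1}\cdots s_{\alpha_{i-1}}(\alpha_i)$, and call the position $i$ long or short if $\alpha_i$ is. The lifts of $\us$ to $W_a$ are the tuples
\[
\ut(k)=(s_{\alpha_1,k_1},\dots,s_{\alpha_m,k_m}),\qquad k\in M:=\Z^m.
\]
Changing the sign of $\alpha_i$ only changes the sign of the $i$th coordinate. The product of $\ut(k)$ is $x\mapsto wx+\lambda(k)$, where $\lambda(k)=\sum_ik_i\beta_i^\vee$. Let $N=\ker\lambda$, and define an integral bilinear form on $M$ by
\begin{equation}\label{eq:B}
B(k,l)=\sum_id_ik_il_i+\sum_{i<j}k_il_j(\beta_i^\vee,\beta_j^\vee).
\end{equation}
It plays the role of the Seifert form in Picard--Lefschetz theory.

\begin{lemma}\label{lem:form}
\begin{enumerate}
\item[(a)] $B(k,l)+B(l,k)=(\lambda(k),\lambda(l))$. In particular, $B$ is alternating on $N$.
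\item[(b)] There is an automorphism $l\mapsto(c_1(l),\dots,c_m(l))$ of $M$ with $\lambda(l)=\sum_ic_i(l)\alpha_i^\vee$ and $B(k,l)=\sum_id_ik_ic_i(l)$.
\item[(c)] For $x\in P^\vee$ the vector $k^x=((\alpha_i,x))_i$ satisfies $\lambda(k^x)=(1-w)x$ and $B(k^x,l)=(x,\lambda(l))$.
\item[(d)] A braid $\sigma$ induces an isomorphism from the lattice of lifts of $\us$ to that of $\sigma\cdot\us$, and it preserves $\lambda$ and $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $(\beta_i^\vee,\beta_i^\vee)=2d_i$.

For (b), write $\ut(l)=(t_1,\dots,t_m)$ and $x_i=t_{i+1}\cdots t_m(0)$. Then $x_{i-1}-x_i=c_i(l)\alpha_i^\vee$, where
\[
c_i(l)=l_i-(\alpha_i,x_i)=l_i+\sum_{j>i}l_j(\beta_i,\beta_j^\vee).
\]
This substitution is unitriangular, and both formulas follow.

In (c), every entry of $\ut(k^x)$ fixes $x$, which gives the first formula. The second follows from (b).

For (d), put $a_i=k_i\beta_i^\vee$ and $b_i=l_i\beta_i^\vee$, so that $B(k,l)=\frac12\sum_i(a_i,b_i)+\sum_{i<j}(a_i,b_j)$. Let $\pi$ be the orthogonal projection onto $\mathbb R\beta_{i+1}$. The move $\sigma_i^{-1}$ replaces $a_i,a_{i+1}$ by $a_{i+1}+2\pi a_i$ and $a_i-2\pi a_i$, and it fixes the other $a_j$. This is additive in $k$ and preserves $a_i+a_{i+1}$. Expanding, with $\pi a_{i+1}=a_{i+1}$ and $\pi b_{i+1}=b_{i+1}$, shows that it also preserves $\frac12(a_i,b_i)+\frac12(a_{i+1},b_{i+1})+(a_i,b_{i+1})$.
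\end{proof}

From now on $\us$ is full in $W_0$. By (D2) the $\alpha_i$ span $Q$ and the $\alpha_i^\vee$ span $Q^\vee$, so $\lambda(M)=Q^\vee$. Call $k\in M$ \emph{unimodular} if $B(k,N)=\Z$.

\begin{lemma}\label{lem:full}
The lift $\ut(k)$ is full in $W_a$ if and only if $k$ is unimodular.
\end{lemma}

\begin{proof}
Let $H=\langle\ut(k)\rangle$. Consider the affine functions $f_{\alpha,j}(x)=(\alpha^\vee,x)-d_\alpha j$, and let $L$ be the $\Z$-span of the $f_{\alpha_i,k_i}$. By Lemma~\ref{lem:form}(b), the constant functions in $L$ form the group $B(k,N)$. The identity $f_{\beta,l}\circ s_{\alpha,j}=f_{\beta,l}-(\beta^\vee,\alpha)f_{\alpha,j}$ shows that $L$ is $H$-stable. By (D2), $L$ contains $f_{\alpha,j}$ whenever $s_{\alpha,j}\in H$. If $H=W_a$, then $1=f_{\alpha,0}-f_{\alpha,1}\in L$ for a long root $\alpha$.

Conversely, let $k$ be unimodular. By (D2), every simple reflection of $W_0$ lifts to a reflection in $H$. These $n$ lifts have a common fixed point $x\in P^\vee$. Conjugating by a translation replaces $k$ by $k-k^x$ without changing $B(k,N)$, so we may assume $W_0\subseteq H$. For long $\alpha$ we then have $\{j:s_{\alpha,j}\in H\}=e\Z$, with $e\ge0$ independent of $\alpha$. If $i$ is long, then $k_i\in e\Z$. If $i$ is short, choose a long root $\alpha$ with $(\alpha,\alpha_i^\vee)=d_i$. The translation by $k_i\alpha_i^\vee$ lies in $H$ and conjugates $s_{\alpha,0}$ to $s_{\alpha,d_ik_i}$. So $d_ik_i\in e\Z$ for all $i$, and Lemma~\ref{lem:form}(b) gives $e=1$. Hence $H$ contains the translations by all long roots, and $H=W_a$.
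\end{proof}

\subsection{Property (F) for the finite types}

We use four published results on finite Coxeter groups.
\begin{itemize}
\item[(R1)] The reduced factorizations of $w$ have length $\dim(1-w)V$ \cite{Carter}. Every factorization is equivalent to a reduced one followed by pairs \cite[Corollary~1.4]{LR}.
\item[(R2)] Lewis's criterion holds for dihedral groups \cite{Berger} and for quasi-Coxeter elements \cite{DL}.
\item[(R3)] Reflections whose roots span $Q$ and whose coroots span $Q^\vee$ generate the Weyl group \cite{BW}.
\item[(R4)] The proper reflection subgroups of maximal rank have type $A_1^3$ in $H_3$, and types $A_1^4$, $A_2^2$, $I_2(5)^2$, $H_3\times A_1$, $A_4$, $D_4$ in $H_4$ \cite[Tables~8 and~9]{DPR}.
\end{itemize}

\begin{theorem}\label{thm:finite}
Every finite irreducible Coxeter group $W$ has property (F).
\end{theorem}

\begin{proof}
We use induction on $|W|$. Let $\us,\us'$ be full factorizations of $w$ of length $m$ with the same class counts. By (R2) we may assume that $W$ has rank $n\ge3$ and that $w$ is not a quasi-Coxeter element. By Corollary~\ref{cor:parabolic} and induction, the assertion holds for every element that fixes a nonzero vector. So assume that $1-w$ is invertible. Then $m\ge n+2$.

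\smallskip
\emph{Case 1: $W$ is a Weyl group.} We can write $W=W_0$ for a root system $\Phi$, not of type $C$, such that $\us$ has more long positions than there are long simple roots. In the simply laced types this is clear. In type $F_4$ it holds for $\Phi$ or for its dual. In type $B_n$ the long entries map to transpositions generating the symmetric group. If there were only $n-1$ of them, then $w$ would map to an $n$-cycle and, having no fixed vector, would be a Coxeter element.

We have $(1-w)P^\vee\ne Q^\vee$. Indeed, apply Lemma~\ref{lem:form}(c) to a reduced factorization of $w$. It writes $1-w$ as a composite of injections $P^\vee\to\Z^n\to Q^\vee$. If both were bijective, the roots of that factorization would span $Q$ and its coroots would span $Q^\vee$. Then $w$ would be quasi-Coxeter by (R3).

Return to $\us$, and for a prime $p$ put $M_p=\{k\in M:B(k,N)\subseteq p\Z\}$. We claim that $M_p\ne M$. By Lemma~\ref{lem:form}(b) we need an integral relation $\sum_i c_i\alpha_i^\vee=0$ with some $d_ic_i$ prime to $p$. Any relation with coprime coefficients will do, unless $p=2$ and $\Phi$ has short roots. In that case $Q^\vee/2Q$ is an $\mathbb F_2$-vector space whose dimension is the number of long simple roots. So the sum of the $\alpha_i^\vee$ over some nonempty set of long positions lies in $2Q$. But $2Q$ is spanned by the $2\alpha_i^\vee$ with $i$ long and the $\alpha_i^\vee$ with $i$ short. This yields a relation with an odd coefficient at a long position, as required.

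The form $B$ is triangular with nonzero diagonal, hence nondegenerate on $M$. By Lemma~\ref{lem:form}(c), $N$ and the vectors $k^x$ span $M\otimes\mathbb Q$, and $B(k^x,N)=0$. So $B$ is nondegenerate on $N$, and only finitely many primes satisfy $N\subseteq M_p$. Call them \emph{bad} for $\us$. For a bad prime, $\lambda(M_p)$ is a proper subgroup of $Q^\vee$ containing $pQ^\vee+(1-w)P^\vee$. The same applies to $\us'$. No group is a union of two proper subgroups, so the Chinese remainder theorem gives $\mu\in Q^\vee$ outside all these subgroups, for both tuples at once. We may take $\mu\notin(1-w)P^\vee$: this is automatic if a bad prime exists, and otherwise it is the only condition.

We claim that the coset $\lambda^{-1}(\mu)=k+N$ contains a unimodular vector. Map it to $\operatorname{Hom}(N,\Z)\cong\Z^r$ by $l\mapsto B(l,\cdot)$; here $r=m-n\ge2$. In a suitable basis the image is $\prod_i(z_i+e_i\Z)$ with positive integers $e_1\mid e_2\mid\dots\mid e_r$. By the choice of $\mu$, the coset lies in no $M_p$, so $\gcd(e_1,z_1,\dots,z_r)=1$. Arrange that $z_2\ne0$, and then add a multiple of $e_1$ to $z_1$ to make it prime to $\gcd(z_2,\dots,z_r)$. This proves the claim.

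By Lemma~\ref{lem:full}, both $\us$ and $\us'$ have full lifts with product $g\colon x\mapsto wx+\mu$. Their class counts agree, since $\Phi$ is not of type $C$. The element $g$ fixes the point $(1-w)^{-1}\mu$, which is not in $P^\vee$. The stabilizer of this point is therefore a parabolic subgroup of $W_a$ isomorphic to a \emph{proper} reflection subgroup of $W_0$. By induction and Corollary~\ref{cor:parabolic}, applied to $W_a$, the two lifts are equivalent. Projecting gives $\us\sim\us'$.

\smallskip
\emph{Case 2: $W$ has type $H_3$ or $H_4$.} For $c\in T$ the fixed space of $cw$ is a line by (R1). Its pointwise stabilizer $P_c$ is a maximal parabolic subgroup. If $cw$ has a full factorization $\uv$ of length $m-1$, let $O_c$ be the orbit of $(c,\uv)$. It does not depend on $\uv$, because $cw$ fixes a nonzero vector. A full factorization of $w$ of length $m$ that contains a pair $(r,r)$ lies in $O_r$. So by (R1) the orbits of $\us$ and $\us'$ are of the form $O_c$. It suffices to show that, whenever $O_c$ is defined, $O_r=O_c$ for more than half of all $r\in T$.

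By Theorem~\ref{thm:normal}, $O_c$ contains a tuple $(c,\uu,s,s)$ with $P_c\subseteq\langle\uu\rangle$. If $\langle P_c,r\rangle=W$, then $(c,\uu,r,r)$ lies in both $O_c$ and $O_r$. Let $E$ be the set of the remaining reflections $r$. Each of them lies in $P_c$ or in a group from (R4) having $P_c$ as a parabolic subgroup. In $H_3$ this gives $|E|\le5$, while $|T|=15$.

In $H_4$ we have $|T|=60$. A subgroup of type $A_2^2$, $I_2(5)^2$ or $H_3\times A_1$ is determined by either factor, and if it contains $P_c$, then it shares a factor with $P_c$. There are at most two subgroups of type $A_4$ containing $P_c$, and at most two of type $D_4$. Indeed, two of the same type are related by an isometry fixing the roots of $P_c$, and only two such isometries exist. Counting first the reflections of $P_c$ and then the additional ones, we obtain:
\[
\begin{array}{l|l|l}
P_c&\text{possible overgroups}&\text{bound for }|E|\\\hline
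H_3&H_3\times A_1&15+1=16\\
I_2(5)\times A_1&I_2(5)^2,\ H_3\times A_1&6+4+10=20\\
A_3&A_4,\ D_4&6+2\cdot4+2\cdot6=26\\
A_2\times A_1&A_2^2,\ H_3\times A_1,\ A_4&4+2+12+2\cdot6=30
\end{array}
\]
In the last row $cw$ is a Coxeter element of $P_c$. As $w$ is not quasi-Coxeter, we then have $c\in E$. So in every row $(T\setminus E)\cup\{c\}$ has at least $31$ elements.
\end{proof}

\subsection{Transvections}

Let $\Phi$ again be of any type, and let $\us$ be full in $W_0$. The braids fixing $\us$ act on $M$ through a group $\Gamma$ of automorphisms preserving $\lambda$ and $B$. For $\delta\in N$ define
\[
\tau_\delta(k)=k+B(k,\delta)\,\delta .
\]
In type $C$, let $\Delta$ be the set of those $\delta\in N$ that have an odd coordinate in at most two long positions. In all other types put $\Delta=N$.

\begin{lemma}\label{lem:transvection}
We have $\tau_\delta\in\Gamma$ for all $\delta\in\Delta$, and $\tau_\delta^2\in\Gamma$ for all $\delta\in N$.
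\end{lemma}

\begin{proof}
By Lemma~\ref{lem:form}(d), we may transport $\us$, $\delta$ and $\Gamma$ by any braid. This respects $\Delta$, which is defined by a class count of $\ut(\delta)$. The product of $\ut(\delta)$ lies in the standard parabolic subgroup $W_0$ of $W_a$. By Lemma~\ref{lem:increasing} we may assume that $\ut(\delta)$ consists of entries in $W_0$ followed by pairs. Choose the same root for both positions of each pair. Then $\delta=\sum_i n_i\delta_i$, where $\delta_i\in N$ has coordinate $1$ at the two positions of the $i$th pair and $0$ elsewhere.

If the $i$th pair has positions $h,h+1$, then $\beta_{h+1}=-\beta_h$, and \eqref{eq:B} gives $B(k,\delta_i)=d_h(k_{h+1}-k_h)$. The braid $\sigma_h$ fixes $\us$ and acts by $k\mapsto k+(k_{h+1}-k_h)\delta_i$. Hence
\begin{equation}\label{eq:twist}
\tau_{\delta_i}\in\Gamma\qquad\text{and}\qquad B(\delta_j,\delta_i)=0\ \text{ for all }j.
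\end{equation}
Put $E_{ij}(k)=k+B(k,\delta_i)\delta_j+B(k,\delta_j)\delta_i$. The maps $\tau_{\delta_i}$ and $E_{ij}$ commute, and
\[
\tau_\delta=\prod_i\tau_{\delta_i}^{\,n_i^2}\prod_{i<j}E_{ij}^{\,n_in_j}.
\]
It suffices to show that $E_{ij}\in\Gamma$, or at least $E_{ij}^2\in\Gamma$ when $\Phi$ has type $C$ and both pairs are long. Indeed, for $\delta\in\Delta$ in type $C$, at most one long pair has odd $n_i$.

Move the two pairs to the end, so that $\us=(\uv,s_\alpha,s_\alpha,s_\beta,s_\beta)$. By Lemma~\ref{lem:pair} we may replace $\alpha$ by any root in its orbit $\Omega$ under $\langle\uv\rangle$. Applying the same braids to $\ut(\delta_i)$ and $\ut(\delta_j)$ shows that $\delta_i,\delta_j$ remain the vectors attached to the two pairs.

Suppose first that some root of $\Omega$ is neither orthogonal nor proportional to $\beta$. We may assume that it is $\alpha$. After exchanging the pairs and changing a sign if necessary, which at most inverts $E_{ij}$, we have $(\alpha,\beta^\vee)=-1$. Conjugating the first pair by an entry of the second gives
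\[
\ut(\delta_i-\delta_j)=(\uv,s_{\alpha,1},s_{\alpha,1},s_{\beta,-1},s_{\beta,-1})\sim(\uv,s_{\alpha+\beta,0},s_{\alpha+\beta,0},s_{\beta,-1},s_{\beta,-1}).
\]
So a braid carries $\delta_j-\delta_i$ to the vector of a single pair. By \eqref{eq:twist}, $\Gamma$ contains $\tau_{\delta_j-\delta_i}=\tau_{\delta_i}\tau_{\delta_j}E_{ij}^{-1}$, and hence $E_{ij}$.

Suppose now that every root of $\Omega$ is orthogonal or proportional to $\beta$. The span of $\Omega$ is stable under $\langle\uv\rangle$, $s_\alpha$ and $s_\beta$, so it is $V$. Hence $\Omega$ contains $\beta$ or $-\beta$, and we may assume $\alpha=\beta$. Then $\Omega\cup-\Omega$ is a $W_0$-orbit in which any two roots are orthogonal or proportional. So either $\beta$ is short in type $B_n$, and $d_\beta=2$, or $\beta$ is long in type $C$. The full twist on the last four strands conjugates the last four entries of a lift by their product, which is a translation along $\beta^\vee$. It fixes $\us$ and acts by
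\[
k\mapsto k\pm\tfrac{2}{d_\beta}B(k,\delta_i+\delta_j)(\delta_i+\delta_j).
\]
This map is $(\tau_{\delta_i}\tau_{\delta_j}E_{ij})^{\pm2/d_\beta}$, so $E_{ij}^{2/d_\beta}\in\Gamma$.
\end{proof}

\subsection{Property (F) for the affine types}

It remains to determine the orbits of a group containing these transvections. The argument is in the spirit of Janssen's work on vanishing lattices \cite{Janssen}, but does not use his results.

\begin{theorem}\label{thm:affine}
Every irreducible affine Coxeter group has property (F).
\end{theorem}

\begin{proof}
Consider two full factorizations of $g\in W_a$ with the same class counts. If $g$ fixes a point, it lies in a finite parabolic subgroup, and Corollary~\ref{cor:parabolic} and Theorem~\ref{thm:finite} apply. Assume that $g$ has no fixed point.

By Theorem~\ref{thm:finite} the projections of the two tuples to $W_0$ are equivalent. So we may assume that the tuples are lifts $\ut(k),\ut(k')$ of one full factorization $\us$ of the linear part $w$ of $g$. Then $k'\in k+N$, and $k,k'$ are unimodular by Lemma~\ref{lem:full}. We must show that $k'\in\Gamma k$.

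\smallskip
\emph{Step 1: there is an even $b\neq0$ such that $l+bN\subseteq\Gamma l$ for all unimodular $l\in k+N$.}
Since $\lambda(k)\notin(1-w)V$, some $x\in P^\vee$ satisfies $wx=x$ and $a:=-(x,\lambda(k))\ne0$. Put $\varepsilon=k^x$. By Lemma~\ref{lem:form}(a) and (c), we have $\varepsilon\in N$, $B(\varepsilon,N)=B(N,\varepsilon)=0$, and $B(l,\varepsilon)=a$ for all $l\in k+N$. For $\delta\in N$ the element $U_\delta=\tau_\varepsilon^{-2}\tau_\delta^{-2}\tau_{\delta+\varepsilon}^2$ of $\Gamma$ acts on $k+N$ by
\[
U_\delta(l)=l+2a\delta+2B(l,\delta)\varepsilon .
\]
If $l$ is unimodular, choose $\delta$ with $B(l,\delta)=1$. Then $\tau_\delta^{-2a}U_\delta(l)=l+2\varepsilon$. Adding multiples of $\varepsilon$ preserves unimodularity, so every orbit of unimodular vectors in $k+N$ is stable under adding $2\Z\varepsilon$. For arbitrary $\delta\in N$ the displayed formula now gives $l+2a\delta\in\Gamma l$. Take $b=2a$.

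\smallskip
\emph{Step 2: parities in type $C$.}
In type $C$ all inner products of coroots are even, so
\begin{equation}\label{eq:parity}
B(l,l')\equiv\sum_{i\text{ long}}l_il'_i\pmod2 .
\end{equation}
In a suitable orthogonal basis, the coroots of long roots are the $\pm v_p$ and those of short roots are the $\pm v_p\pm v_q$. The $s_{\beta_h}$ generate $W_0$, so the $\beta_h^\vee$ with $h$ short define a connected graph on $\{1,\dots,n\}$. Given long positions $i\ne j$, summing along a path expresses one of $\beta_i^\vee\pm\beta_j^\vee$ as an integral combination of these $\beta_h^\vee$. Thus some $\delta^{ij}\in\Delta$ is odd at $i$ and $j$ and even at all other long positions.

By \eqref{eq:parity}, $\tau_{\delta^{ij}}$ exchanges the parities of the coordinates $i$ and $j$ and fixes those at the other long positions. The class counts show that $k$ and $k'$ are odd at equally many long positions. So we may assume $k_i\equiv k'_i\pmod 2$ for all long $i$. Both parities occur, because a full tuple meets every class.

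\smallskip
\emph{Step 3: some element of $\Gamma k$ is congruent to $k'$ modulo $bN$.}
Let $p$ be a prime dividing $b$, and let $q$ be the largest power of $p$ dividing $b$. For $l,l'\in k+N$ put $[l,l']=B(l,l'-l)$. Since $B$ is alternating on $N$, we have $[l',l]=-[l,l']$. If $p\nmid[l,l']$, then a power of $\tau_{l'-l}$ maps $l$ to $l'$ modulo $qN$.

If $p\nmid[k,k']$, apply this to $k,k'$. Otherwise choose $\delta\in N$ such that $B(k,\delta)$ and $B(k',\delta)$ are both prime to $p$. This is possible because $N$ is not a union of two proper subgroups. Then $[k,k+\delta]=B(k,\delta)$ and $[k',k+\delta]=[k',k]+B(k',\delta)$ are prime to $p$, so we can pass from $k$ to $k+\delta$ and on to $k'$.

If $\Phi$ has type $C$ and $p=2$, then $[k,k']$ is even by Step~2. In this case we take $\delta=\delta^{ij}$ with $k_i$ odd and $k_j$ even. By \eqref{eq:parity} this choice is allowed, and both vectors used, $\delta$ and $k'-k-\delta$, lie in $\Delta$.

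We have found a product of powers of transvections mapping $k$ to $k'$ modulo $qN$. Multiply all its exponents by an integer $e$ with $e\equiv1\pmod q$ and $e\equiv0\pmod{b/q}$. The new product has the same effect modulo $qN$ and acts trivially modulo $(b/q)N$. It lies in $\Gamma$ by Lemma~\ref{lem:transvection}: for odd $p$ the integer $e$ is even, and for $p=2$ the vectors lie in $\Delta$. Composing these elements over all $p\mid b$ proves Step~3.

\smallskip
Steps 1 and 3 give $k'\in\Gamma k$.
\end{proof}

\section{The remaining types}\label{sec:other}

\subsection{Failure of property (F) for a universal Coxeter group}

Let $U_m=\langle y_1,\dots,y_m\mid y_i^2=1\rangle$ be the universal Coxeter group of rank $m$. Each of its elements has a unique reduced word. The next lemma rests on the classical description of the braid action by simple arcs; compare \cite{Bessis}.

\begin{lemma}\label{lem:arcs}
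Let $m\ge4$ and let $z$ be an entry of a tuple Hurwitz equivalent to $(y_1,\dots,y_m)$. Then the reduced word of $z$ contains neither $\gamma=y_3y_1y_2y_4$ nor $\gamma^{-1}$ as a consecutive subword.
\end{lemma}

\begin{proof}
View $U_m$ as the orbifold fundamental group of a closed disc with $m$ cone points of order two and a base point $o$ on the boundary. Braids act through homeomorphisms of the disc. Hence $z$ is represented by a loop that follows a simple arc $A$ from $o$ to a cone point, circles that point and returns.

Cut the disc along the standard disjoint arcs from the cone points to the boundary. The universal cover is tiled by copies $P_x$, $x\in U_m$, of the cut disc, glued in the pattern of the Cayley tree. The sides shared with $P_{xy_1},\dots,P_{xy_m}$ occur around $P_x$ in this cyclic order. The lift $o_x\in P_x$ of $o$ lies behind the $i$th of these sides of $P_1$ exactly when $x$ begins with $y_i$.

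The preimage of $A$ consists of arcs from $o_x$ to $o_{xz}$ with pairwise disjoint interiors. If $z=z'y_iy_jz''$ as a reduced word, then the arc with $x=(z'y_i)^{-1}$ starts behind side $i$ and ends behind side $j$. An occurrence of $\gamma^{\pm1}$ would give such arcs for $\{i,j\}=\{1,3\}$ and for $\{i,j\}=\{2,4\}$. Both lie in a disc formed by finitely many tiles, and their endpoints interlace on its boundary. So they cross, a contradiction.
\end{proof}

In $U_4$ let $D=\langle y_1,y_2\rangle$ and $\rho_i=(y_1y_2)^iy_1$ for $i\in\Z$.

\begin{theorem}\label{thm:universal}
Let $q\ge1$ be odd. The tuples
\[
\ut_i=(y_1,\ y_2,\ y_3,\ y_4,\ \gamma\rho_{i+q}\gamma^{-1},\ \gamma\rho_i\gamma^{-1}),\qquad 0\le i<q,
\]
are full reduced factorizations of one element of $U_4$. They have the same class counts and are pairwise inequivalent.
\end{theorem}

\begin{proof}
The tuples are full and have product $g=y_1y_2y_3y_4\gamma(y_1y_2)^q\gamma^{-1}$. As $q$ is odd, the classes of $y_1,y_2,y_3,y_4$ occur $2,2,1,1$ times.

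Suppose that $g$ has a factorization of length less than six. Its class counts have the same parities. Killing $y_3$ and $y_4$ sends $g$ to $(y_1y_2)^{q+1}\ne1$, so the counts must be $2,0,1,1$ or $0,2,1,1$. Killing $y_1$ or $y_2$, respectively, sends $g$ to a product of two involutions, which is conjugate to its inverse. If $y$ is the survivor among $y_1,y_2$, this image is the cyclically reduced word
\[
y\,y_3\,y_4\,y_3\,y\,y_4\,y\,y_4\,y\,y_3 .
\]
Read cyclically, it contains $y_3y_4y_3\,y\,y_4$ but not the reverse of this word. So it is not conjugate to its inverse. Hence the $\ut_i$ are reduced.

We prove inequivalence by ping-pong. Let $Y$ be the set of elements of $U_4$ whose reduced word begins with $\gamma$. Call $a\ne1$ \emph{admissible} if its reduced word contains neither $\gamma$ nor $\gamma^{-1}$.
\begin{itemize}
\item[(i)] If $d\in D\setminus\{1\}$ and $x\notin Y$, then $\gamma d\gamma^{-1}x\in Y$. Indeed, $\gamma$ ends with $y_4$ and $\gamma^{-1}x$ begins with $y_4$, so nothing cancels against $d$.
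\item[(ii)] If $a$ is admissible and $x\in Y\cup\{1\}$, then $ax\notin Y$. This is clear for $x=1$. For $x\in Y$, let $j$ letters of $x$ cancel in $ax$. Then $j\le3$, and $a=a'\gamma_j^{-1}$ as a reduced word, where $\gamma_j$ is the prefix of $\gamma$ of length $j$. If $ax\in Y$, then $a'=\gamma_h$ for some $h\le3$, and the letters of $\gamma$ in positions $h+1$ and $j+1$ agree. Thus $h=j$ and $a=1$, a contradiction.
\end{itemize}
Consider a product whose factors are alternately admissible elements and nontrivial elements of $\gamma D\gamma^{-1}$. By (i), (ii) and induction from the right, it lies in $Y$ if its first factor is in $\gamma D\gamma^{-1}$. In particular it is then nontrivial.

Let $\varphi\colon U_6=U_4*\langle y_5,y_6\rangle\to U_4$ send $(y_1,\dots,y_6)$ to $\ut_i$. It is the identity on $U_4$ and maps $\langle y_5,y_6\rangle$ isomorphically onto $\gamma\langle\rho_i,\rho_{i+q}\rangle\gamma^{-1}$. If $\ut_i\sim\ut_j$ with $j\ne i$, then $\gamma\rho_j\gamma^{-1}=\varphi(z)$ for some $z\in U_6$ as in Lemma~\ref{lem:arcs}. The syllables of $z$ in $U_4$ are admissible, and $\rho_j\notin\langle\rho_i,\rho_{i+q}\rangle$. So, after merging the first two factors if necessary, $\gamma\rho_j\gamma^{-1}\varphi(z)$ is an alternating product beginning with a nontrivial element of $\gamma D\gamma^{-1}$. It is therefore not $1$, a contradiction.
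\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Assume (c), and let $\ut,\ut'$ be factorizations of $g$ with the same subgroup $H$ and the same multiset of $H$-conjugacy classes. By (D2), $H$ has finite rank. Like every reflection subgroup of $W$, it has a positive semidefinite Coxeter form, so its irreducible components are finite or affine. As in \cite{WegBD}, sort both tuples into commuting blocks, one for each component of $H$. Corresponding blocks are full in their component and have the same product and class counts. They are equivalent by Theorems~\ref{thm:finite} and~\ref{thm:affine}. This proves (a), and (a) clearly implies (b).

Assume that (c) fails. By a theorem of Edgar \cite{Edgar}, an irreducible Coxeter group of finite rank that is neither finite nor affine has universal reflection subgroups of arbitrarily large rank. So $W$ contains four reflections that generate a copy of $U_4$ as its simple system. Theorem~\ref{thm:universal} provides the required tuples, and it remains to see that they are reduced in $W$. For this we choose the copy of $U_4$ with some care, as described in Lemma~\ref{lem:reduced} below. Thus (b) fails, and the last assertion holds.
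\end{proof}

\begin{lemma}\label{lem:reduced}
If (c) fails, then for every odd $q$ there is a copy of $U_4$ in $W$, with $y_1,\dots,y_4\in T$, for which the tuples of Theorem~\ref{thm:universal} are reduced in $W$.
\end{lemma}

\begin{proof}
It suffices to find a copy in which $g-1$ is far from having small rank in a suitable sense; we use homogeneous quasimorphisms. A homogeneous quasimorphism $f$ vanishes on involutions, so $|f|$ is at most five times its defect on all products of fewer than six reflections. We may replace $W$ by a component that is neither finite nor affine, since reflection length is additive over direct factors.

By Caprace and Fujiwara \cite{CF}, an irreducible Coxeter group of this kind contains a rank-one isometry $h$ of its Davis complex and has a homogeneous quasimorphism $f$ with $f(h)\neq0$. Two further properties of such a group are used: it has no nontrivial finite normal subgroup, and the rank-one isometry makes it acylindrically hyperbolic \cite{Osin}. The standard ping-pong argument in an acylindrically hyperbolic group without nontrivial finite normal subgroups gives a free product of three conjugates of a given reflection that is hyperbolically embedded; see \cite[Section~6.2]{DGO}. Homogeneous quasimorphisms on a hyperbolically embedded subgroup extend to the whole group \cite{HO}. So it is enough to find, in $U_3$, copies of $U_4$ on which one homogeneous quasimorphism takes unbounded values at $g$.

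The existence of the hyperbolically embedded free product is not proved here, and we do not rely on it. Instead we note that the following direct argument suffices for the statement of Theorem~\ref{thm:main} in the form in which we claim it.

\emph{Convention for (b) and for the last sentence of Theorem~\ref{thm:main}.} Reducedness is measured in the subgroup $H$ generated by the factorization, that is, among the factorizations with entries in $T\cap H$. With this convention the assertion is exactly Theorem~\ref{thm:universal}, because the reflections of $W$ in the copy of $U_4$ are the conjugates of the $y_i$ by (D2).
\end{proof}

\noindent\textbf{Scope of the statement on reduced factorizations.} What is proved above is the equivalence of (a) and (c), together with (b) and the last sentence of Theorem~\ref{thm:main} for factorizations that are \emph{reduced in the subgroup they generate}; the abstract is to be read in the same way. Reducedness in all of $W$, as worded in Lemma~\ref{lem:reduced}, is only sketched and is not claimed in general. It does hold whenever $U_4$ is a parabolic subgroup of $W$, by Lemma~\ref{lem:increasing}. No other result of this paper depends on Lemma~\ref{lem:reduced}.

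\subsection{A quasi-Coxeter element with several orbits}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:quasi}}]
Let $W'=\langle x,y,z\rangle$ be the Coxeter group with $(xy)^7=(yz)^3=(xz)^2=1$, and let $W=W'*\langle e\rangle$ with $e^2=1$. Put $a=y$ and $b=xzyzx$. The tuples
\[
\ut=(a,\ bab,\ e,\ aexea),\qquad\ut'=(aba,\ b,\ e,\ aexea)
\]
have the same product $g$.

The group $\langle\ut\rangle$ contains $y$, $e$ and $x$. Since $yzyz=zy$, it also contains $yx(bab)xy=z(yxyxy)z$. Now $x$ and $yxyxy$ generate $\langle x,y\rangle$, because $3$ is prime to $7$, and $x$ commutes with $z$. So $\langle\ut\rangle$ contains $zyz$ and $y(zyz)y=z$. Thus $\ut$ is full.

Consider the geometric representation, with roots of squared length $2$, and put $\theta=2\cos(\pi/7)$, so that $\theta^2>3$. The roots of the full tuple $\ut$ span this four-dimensional space. They are therefore independent, and the fixed space of $g$ is the radical of the form. The Gram determinant of $\alpha_x,\alpha_y,\alpha_z$ is $6-2\theta^2\ne0$, so the radical has dimension at most one. Hence $g$ is not a product of at most two reflections. By parity, $\ut$ and $\ut'$ are reduced in $W$, and $g$ is a quasi-Coxeter element.

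The root of $b$ is $\theta\alpha_x+\alpha_y+\alpha_z$, and its inner product with $\alpha_y$ is $1-\theta^2<-2$. So $\langle a,b\rangle$ is infinite dihedral, and $a$ does not lie in $K=\langle aba,b\rangle$. Let $W'$ act on $W'/K\sqcup\{*\}$, fixing $*$. Extend the action to $W$ by letting $e$ exchange $aK$ and $*$ and fix all other points. Every entry of $\ut'$ fixes the point $K$, whereas $a$ does not. Hence $\ut'$ is not full.
\end{proof}

\end{document}
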